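\documentclass[11pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Random runners share a digit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czerwi\'{n}ski proved that $k$ runners with random integer speeds are,
with probability tending to one, simultaneously at distance at least
$1/2-\varepsilon$ from their starting point at some moment. We give a proof
of a few lines, which uses only base $q$ notation and counting. When the
speeds are written one under another in a large odd base $q$, some column
is very likely to contain only the middle digit. If this is the $j$th
column from the right, then $q^{-j}$ is the required moment. For $q=3$
the same column gives an explicit $3$-colouring of the corresponding
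integer distance graph.
\end{abstract}

\maketitle

\section{Introduction}

Several runners leave a common starting point on a circular track of length
one, each at a different constant speed. The Lonely Runner Conjecture
predicts that each of them will at some moment be far from all the rest.
Seen from one chosen runner, it becomes a question about fractional parts.
Write $\mathbb{T}=[0,1)$ for the circle, $\{x\}$ for the fractional part of
a real number $x$, and $\Vert x\Vert$ for its distance to the nearest
integer. For a finite set $D$ of positive integers put
\begin{equation*}
\kappa(D)=\sup_{t\in\mathbb{T}}\min_{d\in D}\Vert td\Vert .
\end{equation*}

\begin{conjecture}
Every set $D$ of $k$ positive integers satisfies
$\kappa(D)\geqslant\frac{1}{k+1}$.
\end{conjecture}

The question goes back to Wills \cite{Wills} and Cusick \cite{Cusick}.
Barajas and Serra \cite{BS} reached the case $k=6$, and computer-assisted
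proofs for several further values began with Rosenfeld \cite{Rosenfeld}
and Trakulthongchai \cite{Trak}. For general $k$ the easy bound
$\kappa(D)\geqslant\frac{1}{2k}$ has been improved in lower order terms, in
particular by Tao \cite{Tao} and Bedert \cite{Bedert}. The survey \cite{PS}
gives a full history.

Czerwi\'{n}ski \cite{Cz} discovered that for a typical set $D$ the value of
$\kappa(D)$ is close to $1/2$, the largest it could be. Our purpose is to
give a simpler proof of his theorem.

\begin{theorem}[Czerwi\'{n}ski]\label{main}
Fix an integer $k\geqslant 1$ and a real number $\varepsilon>0$. If $D$ is
a uniformly random $k$-element subset of $\{1,2,\ldots,n\}$, then
\begin{equation*}
\lim_{n\rightarrow\infty}
\mathbb{P}\Big(\kappa(D)\geqslant\frac12-\varepsilon\Big)=1 .
\end{equation*}
\end{theorem}

The proof in \cite{Cz} passes to $\mathbb{Z}_p$ for a prime $p$ close to
$n$, and estimates Fourier coefficients for sets satisfying no short
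linear relation. Kravitz \cite{Kravitz} observed that this method also
applies when the speeds are drawn from an arbitrary large set of integers.
Alon \cite{Alon} found a different proof in $\mathbb{Z}_p$, by the second
moment method, which lets $k$ be of order $\log p$. Recently Tung
\cite{Tung} combined second moments with Fourier analysis to obtain the
related colouring result in all finite abelian groups. For random real
speeds the analogous statement follows from Kronecker's approximation
theorem (see \cite{HS} and \cite[Section 9]{PS}). A limiting argument
transfers it to integer speeds, but this leaves the real work to
Kronecker's theorem.

The proof below needs no primes, Fourier analysis, variance estimate or
approximation theorem. We look only at the times $1/q,1/q^2,1/q^3,\ldots$.
At each of them the approximate position of a runner is given by a single
base $q$ digit of its speed, and different times use different digits.
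The exceptional sets can then be counted directly.

The ingredients are classical. Reading fractional parts from digits, and
counting the strings that omit a given symbol, are familiar from Borel's
theory of normal numbers. Digit expansions of the speeds were used for
other lonely runner questions by Barajas and Serra \cite{BS} and by
Chermakani \cite{Cher}. Looking for one coordinate that suits all elements
of a random set is also close in spirit to Alon's use of projections of
abelian groups \cite{Alon}. We have not seen Theorem \ref{main} derived in
this way before.

Section 2 contains the whole proof, and Section 3 applies it to distance
graphs.

\section{Proof of the main result}

Choose an odd integer $q=2h+1\geqslant 3$ with
$\frac{1}{2q}\leqslant\varepsilon$. Thus $h$ is the middle one of the
digits $0,1,\ldots,q-1$. We number the base $q$ digits of a positive
integer from the right, so that the $j$th digit is the coefficient of
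$q^{j-1}$.

\begin{lemma}\label{digit}
If for some $j\geqslant 1$ the $j$th digit of every $d\in D$ equals $h$,
then $\kappa(D)\geqslant\frac12-\varepsilon$.
\end{lemma}

\begin{proof}
Take $t=q^{-j}$. For each $d\in D$, the first digit of $td$ after the point
is the $j$th digit of $d$, which is $h$. Hence
\begin{equation*}
\frac12-\frac1{2q}=\frac hq\leqslant\{td\}<\frac{h+1}{q}
=\frac12+\frac1{2q},
\end{equation*}
and so $\Vert td\Vert\geqslant\frac12-\frac1{2q}\geqslant
\frac12-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\geqslant k$ have $m$ digits, so that $q^{m-1}\leqslant n<q^m$.
Write the elements of $D$ in increasing order as the rows of a $k\times m$
table of digits, allowing leading zeros. Different sets give different
tables.

If $\kappa(D)<\frac12-\varepsilon$, then by Lemma \ref{digit} no column of
the table is $(h,\ldots,h)$. This leaves $q^k-1$ possibilities for each
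column, so there are at most $(q^k-1)^m$ such sets $D$. The number of all
sets $D$ is $\binom nk\geqslant(n/k)^k\geqslant q^{mk}/(kq)^k$. Therefore
\begin{equation}\label{bound}
\mathbb{P}\Big(\kappa(D)<\frac12-\varepsilon\Big)
\leqslant\frac{(q^k-1)^m}{\binom nk}
\leqslant(kq)^k\Big(1-\frac1{q^k}\Big)^m .
\end{equation}
Since $k$ and $q$ are fixed and $m\rightarrow\infty$ with $n$, the right-hand
side tends to zero.
\end{proof}

For example, in base $5$ the speeds $11,37,64,113$ read
$0\mathbf{2}1$, $1\mathbf{2}2$, $2\mathbf{2}4$, $4\mathbf{2}3$. At time
$1/25$ the four runners are at
$\frac{11}{25},\frac{12}{25},\frac{14}{25},\frac{13}{25}$, all in the middle
fifth of the track.

Since $m>\log_q n$, the bound \eqref{bound} is at most $(kq)^kn^{-c}$ with
$c=1/(q^k\ln q)$. For fixed $\varepsilon$ and fixed $\delta>0$ it therefore
still tends to zero when $k\leqslant(1-\delta)\log_q\ln n$. Theorem
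\ref{main} concerns fixed $k$ only. When $k$ grows, the methods of
\cite{Cz} and \cite{Alon} cover a wider range than ours.

\section{Integer distance graphs}

The \emph{distance graph} $G(D)$ has the positive integers as vertices and
the pairs $\{a,a+d\}$ with $d\in D$ as edges. Czerwi\'{n}ski \cite{Cz}
deduced from Theorem \ref{main} that its chromatic number $\chi(D)$ is at
most $3$ for almost all $D$, by means of the inequality
$\chi(D)\leqslant\lceil 1/\kappa(D)\rceil$ (cf.\ \cite{RTV}). Our proof
shows what the colouring looks like.

Take $q=3$. The count leading to \eqref{bound} shows that, with probability
at least $1-(3k)^k(1-3^{-k})^m$, there is a position $j$ at which every
element of $D$ has ternary digit $1$. Colour each positive integer by its
$j$th ternary digit. Adding $d\in D$ increases this digit modulo $3$ by $2$
if there is a carry into position $j$, and by $1$ otherwise. In both cases
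the colour changes. So for fixed $k$ almost every graph $G(D)$ is properly
$3$-coloured by a single ternary digit of its vertices.

\end{document}
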